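\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^1}
\newcommand{\Rad}{\mathcal R}
\newcommand{\Alg}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Real}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Ellipse Criterion\\ for the Planar Interior Radon Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_0$ and $D$ be open convex sets in the plane. H\"agg \cite{Hagg} proved that some nonzero function with compact support in $D$ integrates to zero along all lines that meet $D_0$ exactly when an ellipse fits between the two sets. We give a short proof of the full theorem that uses no Hilbert spaces or operators. We first locate a focus of the ellipse. Polarity about this point turns the ellipse into a circle, and Helly's theorem reduces the existence of that circle to an inequality for two crossing chords. The inequality follows from a variance estimate.
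\end{abstract}

In the interior Radon problem, the line integrals of a function are known only for the lines that meet a given region. When this region and the domain of the function are concentric disks, it has long been known that the data do not determine the function \cite[Section~VI.4]{Natterer}. Boman showed that if the Radon transform of a nonzero compactly supported distribution is supported on the tangents to a bounded convex domain, then the domain is bounded by an ellipse \cite{BomanI,BomanII}. He conjectured that uniqueness in the interior problem nevertheless fails for all nested convex pairs \cite[Conjecture~1.2]{BomanII}. H\"agg \cite{Hagg} disproved this by establishing Theorem~\ref{thm:main} below.

H\"agg's proof is the only earlier one that we know of. From the moment conditions it obtains a character of a function algebra on a set of lines. It then builds a vector-valued Hardy model, locates the spectra of an operator pencil, and extracts the ellipse by means of Riesz projections and Schur complements \cite[Sections~3--4]{Hagg}. We keep the character and its representing measure, and replace everything after them by three short lemmas. No result of \cite{Hagg} is assumed.

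We identify $\R^2$ with $\C$, so that $x\cdot\xi=\Real(x\bar\xi)$ and $\Sph$ consists of the unimodular numbers. For $(\omega,p)\in\Sph\times\R$ put
\[
 L(\omega,p)=\{x:x\cdot\omega=p\},
 \qquad
 \Rad u(\omega,p)=\int_\R u(p\omega+it\omega)\,dt .
\]
If $u\in L^1(\R^2)$, then $\Rad u\in L^1(\Sph\times\R)$ by Fubini's theorem, and $\supp u$ means the essential support. Functions may take complex values. The notation $S\Subset D$ says that $\overline S$ is a compact subset of $D$, and $\co S$ is the convex hull of $S$. The support function
\[
 h_S(\xi)=\sup_{x\in S}x\cdot\xi\qquad(\xi\in\R^2)
\]
of a nonempty bounded set is continuous, convex and positively homogeneous. For convex sets, $h_S\le h_{S'}$ is equivalent to $\overline S\subseteq\overline{S'}$. An \emph{ellipse} is the image of the closed unit disk under an invertible affine map.

\begin{theorem}[Ellipse criterion; H\"agg]\label{thm:main}
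For open convex sets $D_0,D\subseteq\R^2$, these three statements are equivalent.
\begin{enumerate}
\item[(i)] Some nonzero $u\in C_c^\infty(D)$ has $\Rad u=0$ on every line that meets $D_0$.
\item[(ii)] Some nonzero $u\in L^1(\R^2)$ with $\supp u\Subset D$ has $\Rad u=0$ on almost every line that meets $D_0$.
\item[(iii)] Some ellipse $E$ satisfies $\overline{D_0}\subseteq E\Subset D$.
\end{enumerate}
Any one of them implies $D_0\Subset D$. Given $E$ as in (iii), one can take $u$ in (i) to be real, symmetric about the center of $E$, and strictly negative on a neighborhood of $E$, so that $E\subseteq\supp u$.
\end{theorem}

Two classical properties of a focus guide the proof. For $c\in\R^2$ and $b>0$, the ellipse with center $c$, minor semiaxis $b$ and a focus at the origin has support function
\begin{equation}\label{eq:focal}
 h_E(\xi)=c\cdot\xi+\sqrt{(c\cdot\xi)^2+b^2|\xi|^2}.
\end{equation}
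Hence the distances from the focus to two parallel tangents have the constant product $h_E(\omega)h_E(-\omega)=b^2$, and the polar set $\{h_E\le1\}$ is a disk.

Necessity is proved in three steps. First, the character tells us where to put the origin (Lemma~\ref{lem:focus}). Second, a variance plays the part of $b^2$: it separates the products $h(\omega)h(-\omega)$ of the inner set from those of the outer set (Lemma~\ref{lem:variance}). Applied to projective images of the two sets, this gives an inequality for crossing chords in the polar plane (Lemma~\ref{lem:chords}). Third, Helly's theorem turns the inequality into a separating circle (Lemma~\ref{lem:circle}), whose polar is the ellipse we seek.

\section{Sufficiency}

This direction is the classical radial example; compare \cite[Section~VI.4]{Natterer} and \cite[Section~1]{Hagg}.

\begin{proposition}\label{prop:sufficiency}
If an ellipse $E$ lies in an open set $D$, then some real $u\in C_c^\infty(D)$ is symmetric about the center of $E$, is strictly negative on a neighborhood of $E$, and has $\Rad u=0$ on all lines that meet $E$.
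\end{proposition}

\begin{proof}
An invertible affine map multiplies arc length on each line by a constant, so we may assume that $E$ is the closed unit disk. Take $1<r<R$ with $\{|x|^2\le R\}\subseteq D$, and a nonzero smooth function $g\ge0$ on $\R$ with support in $(r,R)$. The function
\[
 u(x)=-\int_\R g'(|x|^2+s^2)\,ds
\]
is smooth, real and radial, and vanishes for $|x|^2\ge R$. In polar coordinates,
\[
 \Rad u(\omega,p)=-\iint_{\R^2}g'(p^2+t^2+s^2)\,ds\,dt=\pi g(p^2),
\]
which is zero for $|p|\le1$. If $|x|^2<r$, the substitution $\tau=|x|^2+s^2$ and an integration by parts give
\[
 u(x)=-\int_r^R\frac{g'(\tau)\,d\tau}{(\tau-|x|^2)^{1/2}}
     =-\frac12\int_r^R\frac{g(\tau)\,d\tau}{(\tau-|x|^2)^{3/2}}<0. \qedhere
\]
\end{proof}

\section{From the moment conditions to a focus}

By a \emph{pair} $(U,K)$ we mean a compact convex set $K\subseteq\R^2$ together with a nonempty open convex set $U\subseteq K$. Let $X=X(U,K)$ be the set of all $(\omega,p)$ for which $L(\omega,p)$ meets $K$ and misses $U$. In terms of
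\[
 F_S(\omega,p)=\bigl(p-h_S(\omega)\bigr)\bigl(p+h_S(-\omega)\bigr),
\]
we have
\begin{equation}\label{eq:X}
 X=\{(\omega,p)\in\Sph\times\R:F_K(\omega,p)\le0\le F_U(\omega,p)\}.
\end{equation}
This set is compact. It is nonempty because it contains the supporting lines of $K$. Following \cite{Hagg}, consider the functions
\[
 q=\omega^2,\qquad z=p\omega,
\]
and let $\Alg(X)$ be the closure in $C(X)$ of the polynomials in $q$ and $z$.

A \emph{character} of $\Alg(X)$ is a unital algebra homomorphism to $\C$. We use two textbook facts, valid for any closed unital subalgebra of $C(X)$. Every noninvertible element lies in the kernel of a character \cite[Theorem~18.17]{Rudin}. Every character has norm one and is therefore, by the Hahn--Banach and Riesz theorems, given by integration against a probability measure on $X$ \cite[Section~5.22]{Rudin}.

Call the pair \emph{focused} if some character of $\Alg(X)$ vanishes at both $q$ and $z$. This definition is modeled on Pl\"ucker's description of foci through isotropic tangents, which also underlies Kippenhahn's work on numerical ranges \cite{Kippenhahn}; see Remark~\ref{rem:focus}. We shall change coordinates twice, using the following observation.
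\begin{itemize}
\item[$(*)$] Let $\chi$ be a character of $\Alg(X)$, and let $\Phi:X\to X(U',K')$ be continuous. If $q\circ\Phi$ and $z\circ\Phi$ lie in $\Alg(X)$ and $\chi$ vanishes at both, then the pair $(U',K')$ is focused.
\end{itemize}
Indeed, $f\mapsto\chi(f\circ\Phi)$ is then a character of the required kind.

Apart from the final translation, the next argument is a condensed form of \cite[Lemma~6]{Hagg} and of the opening of the proof of \cite[Lemma~7]{Hagg}.

\begin{lemma}[Choice of origin]\label{lem:focus}
Let $(U,K)$ be a pair. Suppose that a nonzero $u\in L^1(\R^2)$ is supported in $K$ and has $\Rad u=0$ on almost every line that meets $U$. Then $(U-x_0,K-x_0)$ is focused for some $x_0\in\R^2$.
\end{lemma}

\begin{proof}
The formula $\Lambda f=\int_Xf\,\Rad u\,dp\,d\omega$ defines a bounded functional on $C(X)$. The function $\Rad u$ vanishes almost everywhere off $X$, and $(x\cdot\omega)\omega=(x+q\bar x)/2$. Hence Fubini's theorem gives
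\[
 \Lambda(q^kz^j)=\int_K\left(\int_{\Sph}q^k\Bigl(\frac{x+q\bar x}2\Bigr)^j\,d\omega\right)u(x)\,dx
 \qquad(k\in\mathbb Z,\ j\ge0).
\]
For $k\ge1$ the inner integral is zero, so $\Lambda$ vanishes on $q\Alg(X)$.

Suppose that $q$ is invertible in $\Alg(X)$. Then $q\Alg(X)$ contains $q^kz^j$ for negative $k$ as well. Taking $k=-n$ and $j=m+n$, we get $\int_Kx^m\bar x^n u(x)\,dx=0$ for all $m,n\ge0$. By the Weierstrass approximation theorem $u=0$, contrary to hypothesis.

Thus $q$ is not invertible, and $\chi(q)=0$ for some character $\chi$. Translation by $-x_0$ acts on lines by $\Phi(\omega,p)=(\omega,p-x_0\cdot\omega)$, so
\[
 q\circ\Phi=q,\qquad z\circ\Phi=z-\tfrac12(x_0+q\bar x_0).
\]
Now $(*)$ applies with $x_0=2\chi(z)$.
\end{proof}

\section{A variance estimate and crossing chords}

\begin{lemma}[Parallel supporting lines]\label{lem:variance}
If $(U,K)$ is focused, there is a number $v\ge0$ such that
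\[
 h_U(\omega)h_U(-\omega)\le v\le h_K(\omega)h_K(-\omega)
 \qquad\text{for all }\omega\in\Sph.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be a probability measure on $X$ representing a character that vanishes at $q$ and $z$. The map $(\omega,p)\mapsto(-\omega,-p)$ preserves $X$, $q$ and $z$, so by averaging we may assume that it preserves $\mu$. We claim that
\[
 \int p^j\omega^n\,d\mu=0\qquad(j=0,1,2;\ n\in\mathbb Z\setminus\{0\}).
\]
By conjugation it suffices to treat $n\ge1$. If $n-j$ is odd, the integral vanishes by symmetry. If $n-j$ is even, then $n\ge j$, and the integrand is the nonconstant monomial $z^jq^{(n-j)/2}$, at which the character vanishes. This proves the claim.

Symmetry also gives $\int p\,d\mu=0$. Put $v=\int p^2\,d\mu$. Since trigonometric polynomials are dense in $C(\Sph)$, every continuous $\varphi$ on $\Sph$, with mean value $\langle\varphi\rangle$, satisfies
\[
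 \int\varphi(\omega)\,d\mu=\langle\varphi\rangle,\qquad
 \int p\,\varphi(\omega)\,d\mu=0,\qquad
 \int p^2\varphi(\omega)\,d\mu=v\langle\varphi\rangle .
\]
In other words, the direction is uniformly distributed, and given the direction, the offset has mean $0$ and variance $v$. Expanding $F_S$ in powers of $p$, we obtain
\[
 \int F_S(\omega,p)\varphi(\omega)\,d\mu
 =\frac1{2\pi}\int_{\Sph}\bigl(v-h_S(\omega)h_S(-\omega)\bigr)\varphi(\omega)\,d\omega .
\]
For every $\varphi\ge0$, the left side is nonnegative if $S=U$ and nonpositive if $S=K$, by \eqref{eq:X}. The lemma follows because $h_U$ and $h_K$ are continuous.
\end{proof}

We now pass to the polar plane, where a pair determines the two sets
\begin{equation}\label{eq:AB}
 A=\{\xi:h_K(\xi)<1\},\qquad B=\{\xi:h_U(\xi)>1\}.
\end{equation}
They are disjoint, and $A$ is an open convex neighborhood of $0$. Lemma~\ref{lem:variance} compares chords of $A$ and $B$ that pass through $0$. A projective map extends the comparison to any other point of $A$.

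\begin{lemma}[Crossing chords]\label{lem:chords}
Let $(U,K)$ be focused, and let $\xi_1,\xi_2\in A$ and $\zeta_1,\zeta_2\in B$. If a point $\eta$ lies on both segments $[\xi_1,\xi_2]$ and $[\zeta_1,\zeta_2]$, then
\begin{equation}\label{eq:chords}
 |\xi_1-\eta|\,|\xi_2-\eta|<|\zeta_1-\eta|\,|\zeta_2-\eta| .
\end{equation}
\end{lemma}

\begin{proof}
By convexity $\eta\in A$, so $K$ lies in the half-plane $\{x:x\cdot\eta<1\}$. The projective map
\[
 Tx=\frac{x}{1-x\cdot\eta}
\]
is a homeomorphism of this set onto $\{y:y\cdot\eta>-1\}$ and takes segments to segments. (If $\eta=0$, it is the identity on $\R^2$.) Thus $(U',K')=(TU,TK)$ is a pair. For $x\in K$, $\xi\in\R^2$ and $p\in\R$,
\begin{equation}\label{eq:projective}
 Tx\cdot(\xi-p\eta)-p=\frac{x\cdot\xi-p}{1-x\cdot\eta}.
\end{equation}

We first show that $(U',K')$ is focused. On $X$ the function $\bar\eta z$ takes no value $t\in[1,\infty)$. For otherwise $\eta=t\omega/p$, and $L(\omega,p)$ would be the line $\{x:x\cdot\eta=t\}$, which misses $K$. By Runge's theorem \cite[Theorem~13.11]{Rudin}, polynomials approximate $1/(1-w)$ uniformly on compact subsets of the simply connected domain $\C\setminus[1,\infty)$. Hence $(1-\bar\eta z)^{-1}\in\Alg(X)$. Also $|\omega-p\eta|=|1-\bar\eta z|\ne0$ on $X$. By \eqref{eq:projective} with $\xi=\omega$, the continuous map
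\[
 \Phi(\omega,p)=\frac{(\omega-p\eta,\;p)}{|\omega-p\eta|}
\]
sends $X$ into $X(U',K')$. We compute
\[
 q\circ\Phi=\frac{\omega-p\eta}{\bar\omega-p\bar\eta}=\frac{q-\eta z}{1-\bar\eta z},
 \qquad
 z\circ\Phi=\frac{p}{\bar\omega-p\bar\eta}=\frac{z}{1-\bar\eta z}.
\]
Both functions lie in the ideal of $\Alg(X)$ generated by $q$ and $z$, so $(U',K')$ is focused by $(*)$.

Let $v\ge0$ be the number that Lemma~\ref{lem:variance} gives for $(U',K')$. By \eqref{eq:projective} with $p=1$,
\[
 h_{K'}(\xi_i-\eta)<1<h_{U'}(\zeta_i-\eta)\qquad(i=1,2).
\]
Write $\xi_1-\eta=r\omega$ and $\xi_2-\eta=-s\omega$ with $r,s\ge0$ and $\omega\in\Sph$. The numbers $h_{K'}(\pm\omega)$ have a nonnegative sum, which is a width of $K'$, and a product of at least $v$. So both are nonnegative, and
\[
 v\,|\xi_1-\eta|\,|\xi_2-\eta|\le h_{K'}(r\omega)\,h_{K'}(-s\omega)<1 .
\]
The vectors $\zeta_1-\eta$ and $\zeta_2-\eta$ also point in opposite directions, whence
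\[
 v\,|\zeta_1-\eta|\,|\zeta_2-\eta|\ge h_{U'}(\zeta_1-\eta)\,h_{U'}(\zeta_2-\eta)>1 .
\]
These two inequalities imply \eqref{eq:chords}.
\end{proof}

\section{The chord inequality produces a circle}

Helly's theorem in $\R^3$ states that finitely many convex sets have a common point if any four or fewer of them do \cite{DGK}. Applying it to the coefficients of a separating function is the usual route to theorems of Kirchberger type; see \cite{DGK}, and \cite{Lay,LangiNaszodi} for separation by spheres and other convex sets.

\begin{lemma}[A separating circle]\label{lem:circle}
Let $A,B\subseteq\R^2$ be disjoint sets such that $A$ is convex, $0\in A$ and $\co B=\R^2$. Suppose that \eqref{eq:chords} holds whenever $\xi_1,\xi_2\in A$, $\zeta_1,\zeta_2\in B$ and $\eta\in[\xi_1,\xi_2]\cap[\zeta_1,\zeta_2]$. Then some function of the form
\[
 g(\xi)=|\xi|^2+\alpha\cdot\xi+\beta,\qquad(\alpha,\beta)\in\R^2\times\R,
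\]
satisfies $g\le0$ on $A$ and $g\ge0$ on $B$.
\end{lemma}

\begin{proof}
Each point of $A\cup B$ confines $(\alpha,\beta)$ to a closed half-space of $\R^3$. Finitely many of these half-spaces already have a bounded intersection. Indeed, choose a finite set $B_0\subseteq B$ whose convex hull contains the closed unit disk, and let $M=\max_{B_0}|\xi|^2$. The conditions at $B_0$ give $\alpha\cdot\xi+\beta\ge-M$ on that disk, and together with the condition at $0$ they give $|\alpha|-M\le\beta\le0$.

By compactness and Helly's theorem, it therefore suffices to find $g$ for subsets $A'\subseteq A$ and $B'\subseteq B$ with at most four points in total.

If $\co A'$ and $\co B'$ are disjoint, choose an affine function $\ell$ that is negative on $A'$ and positive on $B'$, and take $g(\xi)=|\xi|^2+N\ell(\xi)$ with $N$ large. Since $\co A'\subseteq A$, this covers all cases in which $A'$ is empty or $B'$ has at most one point. If $A'=\{\xi_1\}$, take $g(\xi)=|\xi-\xi_1|^2$.

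There remains the case in which $A'=\{\xi_1,\xi_2\}$ and $B'=\{\zeta_1,\zeta_2\}$ span segments with a common point $\eta$. If the four points are collinear, take $g(\xi)=(\xi-\xi_1)\cdot(\xi-\xi_2)$. This vanishes on $A'$, and on the common line it is negative only within $[\xi_1,\xi_2]\subseteq A$. Otherwise
\[
 \xi_1=\eta+r\omega,\quad \xi_2=\eta-s\omega,\qquad
 \zeta_1=\eta+r'\omega',\quad \zeta_2=\eta-s'\omega',
\]
with linearly independent $\omega,\omega'\in\Sph$ and $r,s,r',s'\ge0$. Define $w\in\R^2$ by $w\cdot\omega=r-s$ and $w\cdot\omega'=r'-s'$, and take
\[
 g(\xi)=|\xi-\eta|^2-w\cdot(\xi-\eta)-rs .
\]
Then $g=0$ on $A'$, while on $B'$ we have $g=r's'-rs$, which is positive by \eqref{eq:chords}.
\end{proof}

\section{Necessity and the main theorem}

\begin{proposition}[An intermediate ellipse]\label{prop:necessity}
Let $U\subseteq\R^2$ be nonempty, open and convex, and let $K\subseteq\R^2$ be compact and convex. If a nonzero $u\in L^1(\R^2)$ is supported in $K$ and has $\Rad u=0$ on almost every line that meets $U$, then $\overline U\subseteq E\subseteq K$ for some ellipse $E$.
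\end{proposition}

\begin{proof}
Assume first that $U\subseteq K$. After a translation, $(U,K)$ is focused by Lemma~\ref{lem:focus}. Define $A$ and $B$ by \eqref{eq:AB}. The set $B$ contains $\{\xi:x\cdot\xi>1\}$ for each $x\in U$. Two linearly independent choices of $x$ give half-planes with nonparallel edges, so $\co B=\R^2$. Lemmas~\ref{lem:chords} and~\ref{lem:circle} now provide $g(\xi)=|\xi|^2+\alpha\cdot\xi+\beta$ with $g\le0$ on $A$ and $g\ge0$ on $B$.

For small $\xi$ we have $2|\xi|^2+2\beta=g(\xi)+g(-\xi)\le0$, so $\beta<0$. Let $E$ be the ellipse \eqref{eq:focal} with $b^2=-1/\beta$ and $c=b^2\alpha/2$. Then
\[
 b^2g(\xi)=b^2|\xi|^2+2c\cdot\xi-1=\bigl(h_E(\xi)-1\bigr)\bigl(h_E(-\xi)+1\bigr),
\]
and the last factor is positive. Consequently
\[
 h_K(\xi)<1\ \Longrightarrow\ h_E(\xi)\le1,
 \qquad
 h_U(\xi)>1\ \Longrightarrow\ h_E(\xi)\ge1 .
\]
Since $h_E(\xi)>0$ for $\xi\ne0$, homogeneity gives $h_U\le h_E\le h_K$. That is, $\overline U\subseteq E\subseteq K$.

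It remains to exclude the existence of a point $x\in U\setminus K$. A line would separate such a point strictly from $K$, so $K$ would lie in a closed nondegenerate triangle $\Delta$ with vertex $x$. The case already proved, applied to the pair $(U\cap\operatorname{int}\Delta,\Delta)$, would give an ellipse that lies in $\Delta$ and contains $x$. This is impossible, because an ellipse has only one supporting line at each boundary point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:sufficiency} gives the implication from (iii) to (i), together with the additional properties of $u$. Clearly (i) implies (ii). Let $u$ be as in (ii). Then $K=\co(\supp u)$ is a nonempty compact convex subset of $D$. If $D_0$ is nonempty, Proposition~\ref{prop:necessity} with $U=D_0$ gives (iii). If $D_0$ is empty, any closed disk of positive radius in $D$ will do. Finally, (iii) implies $D_0\Subset D$.
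\end{proof}

\begin{remark}[The meaning of a focused pair]\label{rem:focus}
We have shown that a focused pair admits an intermediate ellipse with a focus at $0$. The converse also holds. The tangents to such an ellipse are the lines $\{x:x\cdot\xi=1\}$ with $\xi=\xi_0+\rho\lambda$ and $|\lambda|=1$, for some fixed $\xi_0$ and $\rho>|\xi_0|$. These lines belong to $X$, and on them
\[
 z=\frac1{\bar\xi}=\frac{\lambda}{\rho+\bar\xi_0\lambda},\qquad q=(\xi_0+\rho\lambda)z .
\]
Both expressions are holomorphic for $|\lambda|\le1$ and vanish at $\lambda=0$. Evaluation at $\lambda=0$ is therefore a character that vanishes at $q$ and $z$.
\end{remark}

\section{The square threshold}

H\"agg's counterexample to Boman's conjecture \cite[Section~6]{Hagg} needs only Lemmas~\ref{lem:focus} and~\ref{lem:variance}. Let $U=(-\delta,\delta)^2$ and $K=[-1,1]^2$ with $0<\delta\le1$, and suppose that $u$ is as in Lemma~\ref{lem:focus}. Both squares are symmetric about $0$, so Lemma~\ref{lem:variance} for the focused pair $(U-x_0,K-x_0)$ reads
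\[
 h_U(\omega)^2\le v+(x_0\cdot\omega)^2\le h_K(\omega)^2\qquad(\omega\in\Sph).
\]
Sum the left inequality over the two diagonal directions and the right one over the two coordinate directions. The result is
\[
 4\delta^2\le2v+|x_0|^2\le2 .
\]
Hence no such $u$ exists when $\delta>1/\sqrt2$.

\end{document}
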